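\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}

\title[Homotopy groups of Manin--Schechtman arrangements]{A short proof of the non-vanishing of homotopy groups of Manin--Schechtman arrangements}
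\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saito and Yamagata showed that most very generic Manin--Schechtman arrangements are not $K(\pi,1)$, by locating the proper inclusions in Yoshinaga's filtration of sign vectors.
We give a short proof of their theorem.
The one equality in the filtration follows from Helly's theorem, and the proper inclusions come from perturbing a triangular prism or a staircase polygon.
\end{abstract}

\maketitle

\section{Introduction}

A complex hyperplane arrangement $\Ac$ is called $K(\pi,1)$ if its complement $M(\Ac)$ has no homotopy in degrees two and higher.
Braid arrangements have this property \cite{FN62}, as do all complexified simplicial arrangements \cite{Del72}, whereas generic arrangements of rank at least three with more hyperplanes than their rank do not \cite{Hat75}.
For a real arrangement, Yoshinaga \cite{Yos24} found an obstruction that involves only linear inequalities.
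Choose one side of each hyperplane, and let $\Sigma_p(\Ac)$ be the set of choices that can be met around every intersection of codimension at most $p$.
If $\Sigma_p(\Ac)\supsetneq\Sigma_{p+1}(\Ac)$ for some $p\ge2$, then the complexified complement has non-zero $\pi_p$.

The Manin--Schechtman arrangement \cite{MS89} records which parallel translates of $n$ generic hyperplanes in $k$-space have $k+1$ members through a point.
For $k=1$ it is the braid arrangement.
Its intersection lattice varies with the initial hyperplanes \cite{Fal94}, but is constant on the Zariski open set of \emph{very generic} choices \cite{BB97,Ath99}.
We write $\Bc(n,k)$ for the arrangement obtained from any real very generic choice.
The purpose of this paper is to give a simpler proof of the following theorem of Saito and Yamagata \cite[Theorem~4.1]{SY26}.

\begin{thm*}[Theorem~\ref{thm:main}]
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
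\item Every $\Bc(n,2)$ satisfies $\Sigma_2=\Sigma_3$.
\item If $k\ge3$ and $n-k\ge3$, then some $\Bc(n,k)$ satisfies $\Sigma_2\supsetneq\Sigma_3$.
\item If $k\ge2$ and $3\le p\le n-k-1$, then some $\Bc(n,k)$ satisfies $\Sigma_p\supsetneq\Sigma_{p+1}$.
\end{enumerate}
\end{thm*}

The condition $n-k\ge3$ in (ii) is implicit in \cite{SY26}. It is necessary because $\Bc(n,k)$ has rank $n-k$.
The topological consequence is the same as in that paper.

\begin{cor*}[Corollary~\ref{cor:main}]
Let $k\ge2$ and $2\le p\le n-k-1$, with $(k,p)\ne(2,2)$.
Then $\pi_p(M(\Bc(n,k)))\ne0$ for every very generic choice.
\end{cor*}

The proof of (i) in \cite{SY26} reduces to $n=5$, sorts the possible four-term obstructions into three $\mathfrak S_5$-orbits, and excludes each orbit by computing signs, in one instance with four further cases.
We also reduce to four inequalities, but we then solve them by a single elimination of a variable, which works for all of them alike.
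The five-element case is also accessible by enumeration: the higher Bruhat order $B(5,2)$ has $62$ elements \cite{Zie93}, and $\Bc(5,2)$ has $62$ chambers.
See Felsner and Ziegler \cite{FZ01} for the comparison of these two objects. No enumeration is used here.

For (ii) and (iii) we keep the idea, due to \cite{SY26}, of perturbing an arrangement that is not very generic.
There the degenerate arrangement is found by proving that a degeneracy locus is a hypersurface in a Grassmannian, computing its equation, and choosing a real point that avoids further degeneracies. The perturbation then creates a so-called simple chamber.
We instead write down a point configuration whose incidences can be read off directly, and we obtain the inconsistent sign vector from a dimension count.
No determinant is evaluated and no chamber has to be identified.
The incidence patterns themselves have a history.
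The prism has the pattern of Falk's example \cite{Fal94}, and the smallest staircase has that of Crapo's six-line example \cite{Cra85}.
The larger staircases are variants of the families in \cite[Section~6]{SY26}; compare also the wheels of \cite{Sai24}.

The proof of the theorem relies on two outside results: Helly's theorem, and the description of the very generic intersection lattice, which \cite{SY26} also takes as its starting point.

Sections~\ref{sec:sigma} and~\ref{sec:MS} contain the definitions and the quoted results.
In Section~\ref{sec:main} we derive the theorem from three lemmas.
The first of them is proved in Section~\ref{sec:clean}, and the other two in Section~\ref{sec:config}.

\subsection*{Notation}
We put $[n]=\{1,\dots,n\}$, and $\binom{T}{m}$ is the set of $m$-element subsets of $T$.
The lattice of intersections of $\Ac$ is $L(\Ac)$.
For a real arrangement, $M(\Ac)$ means the complement of its complexification.

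\section{Sign vectors and the $\Sigma$-filtration}\label{sec:sigma}

Let $\Ac$ be a real central arrangement, with a defining linear form $\alpha_H$ chosen for each $H\in\Ac$.

\begin{defi}
A sign vector $\eps\in\{\pm1\}^{\Ac}$ is \emph{consistent at} $X\in L(\Ac)$ if the inequalities $\eps_H\alpha_H>0$, for all $H\supset X$, have a common solution.
For $p\ge1$, the set $\Sigma_p(\Ac)$ consists of the sign vectors that are consistent at all $X$ of codimension at most $p$.
\end{defi}

Thus $\Sigma_p(\Ac)\supseteq\Sigma_{p+1}(\Ac)$.
An arrangement whose filtration is constant from $\Sigma_2$ on is called \emph{clean}; see \cite{DDBP25}.

\begin{thm}[{Yoshinaga \cite[Theorem~5.1]{Yos24}}]\label{thm:yos}
If $p\ge2$ and $\Sigma_p(\Ac)\supsetneq\Sigma_{p+1}(\Ac)$, then $\pi_p(M(\Ac))\ne0$.
\end{thm}

Yoshinaga states this for essential arrangements. Dividing by the common intersection of the hyperplanes changes neither the filtration nor the homotopy type of the complement.

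We test consistency with the following classical theorem, which is used for a similar purpose in \cite{DDBP25}.

\begin{thm}[Helly \cite{Hel23}]\label{thm:helly}
Finitely many convex subsets of $\Rb^d$ have a common point provided that any $d+1$ or fewer of them do.
\end{thm}

\section{Manin--Schechtman arrangements and their intersections}\label{sec:MS}

\subsection{Definition}
Let $n>k\ge1$. A tuple $\alpha=(\alpha_1,\dots,\alpha_n)$ of linear forms on $\Rb^k$ is \emph{generic} if any $k$ of them are independent.
A point $t\in\Rb^n$ specifies the affine hyperplanes $\{\alpha_i=t_i\}$.
Regard each $(\alpha_i,t_i)$ as a vector in $\Rb^{k+1}$. For $I\in\binom{[n]}{k+1}$, put
\[
\alpha_I(t)=\det\bigl((\alpha_i,t_i)\bigr)_{i\in I},
\]
with the rows in increasing order.
This is a linear form in $t$ that depends continuously on $\alpha$. For generic $\alpha$,
\begin{equation}\label{eq:support}
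\text{the coefficient of $t_i$ in $\alpha_I$ is non-zero if and only if $i\in I$.}
\end{equation}
The hyperplanes $D_I=\ker\alpha_I$ form the \emph{Manin--Schechtman arrangement} of $\alpha$.
For $T\subset[n]$ with $\abs T>k$, we have
\begin{equation}\label{eq:DT}
D_T:=\bigcap_{I\in\binom{T}{k+1}}D_I
=\{t\mid \text{there is $x\in\Rb^k$ with $t_i=\alpha_i(x)$ for all $i\in T$}\}.
\end{equation}
Hence $\codim D_T=\abs T-k$, and the forms $\alpha_I$ with $I\subset T$ span a space of dimension $\abs T-k$.
The same definitions apply over $\Cb$.

\subsection{Intersection lattice}
Let $P(n,k)$ be the set of collections $\Tb=\{T_1,\dots,T_m\}$ of subsets of $[n]$, each of size greater than $k$, such that
\[
\Bigl\lvert\bigcup_{j\in J}T_j\Bigr\rvert-k>\sum_{j\in J}(\abs{T_j}-k)
\qquad\text{for all $J\subset[m]$ with $\abs J\ge2$.}
\]
Write $\Tb\preceq\Tb'$ if each member of $\Tb$ lies in a member of $\Tb'$.
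The next result was conjectured by Bayer and Brandt \cite{BB97}.

\begin{thm}[Athanasiadis \cite{Ath99}]\label{thm:ath}
Over $\Rb$ or $\Cb$, the generic tuples $\alpha$ with the following property form a non-empty Zariski open set.
The map $\Tb\mapsto\bigcap_{T\in\Tb}D_T$ is an isomorphism from $P(n,k)$ onto the intersection lattice, and the image of $\Tb$ has codimension $\sum_{T\in\Tb}(\abs T-k)$.
\end{thm}

These tuples are the \emph{very generic} ones. Real very generic tuples are dense in the Euclidean topology, and $\Bc(n,k)$ denotes the arrangement of any one of them.

\subsection{Localization}
We write $\eps_I$ for the sign attached to $D_I$.
A point $t\in\Rb^n$ \emph{realizes $\eps$ on} $T\subset[n]$ if $\eps_I\alpha_I(t)>0$ for all $I\in\binom{T}{k+1}$.
When $\abs T>k$, this condition depends only on the class of $t$ modulo $D_T$.
The following lemma is a form of the product decomposition of localizations; see \cite{KNT12} and \cite[Section~3.3]{SY26}.

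\begin{lem}\label{lem:local}
A sign vector $\eps$ belongs to $\Sigma_p(\Bc(n,k))$ if and only if it is realizable on every $T\subset[n]$ with $\abs T\le k+p$.
\end{lem}

\begin{proof}
The condition is necessary because $\codim D_T=\abs T-k$.
Conversely, let $X$ have codimension at most $p$, and write $X=D_{T_1}\cap\dots\cap D_{T_m}$ as in Theorem~\ref{thm:ath}.
Then $\abs{T_j}\le k+p$ for all $j$, and $D_I\supset X$ only if $I$ lies in some $T_j$.
Since the codimensions add up, the map $\Rb^n\to\prod_j\Rb^n/D_{T_j}$ is surjective.
So a single point realizes $\eps$ on all the $T_j$, and $\eps$ is consistent at $X$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}[{\cite[Theorem~4.1]{SY26}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\Bc(n,2)$ satisfies $\Sigma_2(\Bc(n,2))=\Sigma_3(\Bc(n,2))$.
\item If $k\ge3$ and $n-k\ge3$, then some $\Bc(n,k)$ satisfies $\Sigma_2(\Bc(n,k))\supsetneq\Sigma_3(\Bc(n,k))$.
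\item If $k\ge2$ and $3\le p\le n-k-1$, then some $\Bc(n,k)$ satisfies $\Sigma_p(\Bc(n,k))\supsetneq\Sigma_{p+1}(\Bc(n,k))$.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Corollary~4.2]{SY26}}]\label{cor:main}
Let $k\ge2$ and $2\le p\le n-k-1$, with $(k,p)\ne(2,2)$.
Then $\pi_p(M(\Bc(n,k)))\ne0$ for every very generic choice.
In particular, $\Bc(n,k)$ is not $K(\pi,1)$ if $k\ge2$, $n-k\ge3$ and $(n,k)\ne(5,2)$.
\end{cor}

\begin{proof}
Theorems~\ref{thm:main} and~\ref{thm:yos} give the claim for one very generic tuple.
The complex very generic tuples form a connected open set, so any two are joined by a smooth path along which the intersection lattice is constant.
By Randell's theorem \cite{Ran89}, the complements along such a path are diffeomorphic.
\end{proof}

The proper inclusions will come from configurations of the following kind.

\begin{defi}\label{def:linked}
Let $k,p\ge2$ and $N=k+p+1$.
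Given $v_1,\dots,v_N\in\Rb^{k+1}$, let $\Cc$ be the collection of all $I\in\binom{[N]}{k+1}$ for which $(v_i)_{i\in I}$ is linearly dependent.
Call two members of $\Cc$ \emph{linked} if they share an index that belongs to no third member.
The vectors form a \emph{$(k,p)$-configuration} if
\begin{enumerate}[label=(C\arabic*)]
\item $\Cc$ has exactly $p+1$ members, their union is $[N]$, and any two of them share at most $k-1$ indices;
\item any two members of $\Cc$ are joined by a chain of successively linked members.
\end{enumerate}
\end{defi}

In a $(k,p)$-configuration,
\begin{equation}\label{eq:paving}
\text{any $k$ of the vectors are independent, and any $k+2$ of them span $\Rb^{k+1}$.}
\end{equation}
Indeed, a failure of either statement would give two members of $\Cc$ with $k$ common indices.

The theorem rests on three lemmas.

\begin{lem}\label{lem:five}
Let $k=2$ and $\abs T=5$. A sign vector that is realizable on every four-element subset of $T$ is realizable on $T$.
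\end{lem}

\begin{lem}\label{lem:perturb}
Suppose that a $(k,p)$-configuration exists. Then for each $n\ge k+p+1$, some $\Bc(n,k)$ satisfies $\Sigma_p\supsetneq\Sigma_{p+1}$.
\end{lem}

\begin{lem}\label{lem:exist}
A $(k,p)$-configuration exists for all $k,p\ge2$ with $(k,p)\ne(2,2)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:local} and~\ref{lem:five} give (i). Lemmas~\ref{lem:perturb} and~\ref{lem:exist} give (ii) and (iii).
\end{proof}

\section{Cleanliness for five lines}\label{sec:clean}

\begin{proof}[Proof of Lemma~\ref{lem:five}]
The inequalities $\eps_I\alpha_I>0$ for $I\in\binom T3$ define half-spaces in the three-dimensional space $\Rb^n/D_T$.
By Helly's theorem it suffices to solve any four of them, so fix four distinct triples in $T$.

There is an index $e\in T$ such that no two of the four triples have intersection $\{e\}$.
Otherwise five of the six pairs of triples would meet in a single index, and so some three triples would pairwise meet in a single index.
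Their complements would be three disjoint two-element subsets of $T$, which is impossible.

Choose the coordinates $t_i$ with $i\ne e$ so that they realize $\eps$ on $T\setminus\{e\}$.
This satisfies the inequalities whose triples avoid $e$.
By \eqref{eq:support}, each of the other inequalities restricts $t_e$ to an open half-line.
By Helly's theorem on the line, it remains to show that any two of these half-lines meet.

Let $I$ and $J$ be the two triples in question.
By the choice of $e$ they share two indices, so $U=I\cup J$ has four elements and $K=U\setminus\{e\}$ is a triple.
Let $u$ realize $\eps$ on $U$.
Both $\alpha_K(u)$ and $\alpha_K(t)$ have sign $\eps_K$, so after multiplying $u$ by a positive number we may assume that they are equal.
By \eqref{eq:DT}, there is $x\in\Rb^2$ with $t_i=u_i+\alpha_i(x)$ for all $i\in K$.
The value $t_e=u_e+\alpha_e(x)$ then gives $t-u\in D_U$, so that $t$ realizes $\eps$ on $U$.
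This value lies in both half-lines.
\end{proof}

\section{Degenerate configurations and their perturbations}\label{sec:config}

\subsection{Proof of Lemma~\ref{lem:perturb}}
Let $v_1,\dots,v_N$ be a $(k,p)$-configuration.
Append $v_{N+1},\dots,v_n$ one at a time, each outside all hyperplanes spanned by $k$ earlier vectors.
Any $k$ of the $n$ vectors are still independent, and the dependent $(k+1)$-subsets are still the members of $\Cc$.
Choose coordinates on $\Rb^{k+1}$ whose last axis lies in no hyperplane spanned by $k$ of the vectors, and write $v_i=(\alpha^0_i,t^0_i)$.
Then $\alpha^0$ is generic, and
\[
\alpha^0_I(t^0)=0\quad\Longleftrightarrow\quad I\in\Cc.
\]
Let $E$ be the set of sign vectors $\eps$ with $\eps_I=\sgn\alpha^0_I(t^0)$ for all $I\notin\Cc$. The signs on $\Cc$ are arbitrary.

\smallskip
\noindent\textbf{Step 1.} \emph{For all $\eps\in E$ and $J\in\Cc$, the system}
\begin{equation}\label{eq:system}
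\eps_I\alpha_I(t)>0\qquad\text{for all } I\in\tbinom{[n]}{k+1}\setminus\{J\}
\end{equation}
\emph{has a solution when $\alpha=\alpha^0$.}

Consider a relation $\sum_{I\in\Cc}\lambda_I\alpha^0_I=0$.
If $I$ and $I'$ are the only members of $\Cc$ containing some index, then \eqref{eq:support} shows that $\lambda_I$ vanishes exactly when $\lambda_{I'}$ does.
By (C2), if $\lambda_J=0$ then the relation is trivial.
Thus the forms $\alpha^0_I$ with $I\in\Cc\setminus\{J\}$ are independent, and there is $u\in\Rb^n$ with $\alpha^0_I(u)=\eps_I$ for all these $I$.
For small $\delta>0$, the point $t^0+\delta u$ solves \eqref{eq:system}.

\smallskip
There are finitely many systems \eqref{eq:system}, and their inequalities are strict.
So they all remain solvable for every $\alpha$ close enough to $\alpha^0$.
Fix a very generic $\alpha$ with this property, and let $\Bc(n,k)$ be its arrangement.

\smallskip
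\noindent\textbf{Step 2.} \emph{Every $\eps\in E$ lies in $\Sigma_p(\Bc(n,k))$.}

Let $\abs T\le k+p<N$.
The members of $\Cc$ cover $[N]$, so some $J\in\Cc$ is not contained in $T$.
A solution of \eqref{eq:system} for this $J$ realizes $\eps$ on $T$, and Lemma~\ref{lem:local} applies.

\smallskip
\noindent\textbf{Step 3.} \emph{Some $\eps\in E$ does not lie in $\Sigma_{p+1}(\Bc(n,k))$.}

By \eqref{eq:paving} there is $K\in\binom{[N]}{k+1}\setminus\Cc$.
The $p+2$ forms $\alpha_I$ with $I\in\Cc\cup\{K\}$ lie in a space of dimension $N-k=p+1$, so they satisfy a non-trivial relation $\sum_I\lambda_I\alpha_I=0$.
Only the sign at $K$ among these $p+2$ signs is prescribed in $E$.
Hence, after replacing $\lambda$ by $-\lambda$ if necessary, we can choose $\eps\in E$ with $\eps_I\lambda_I\ge0$ for all $I\in\Cc\cup\{K\}$.
A point $t$ realizing $\eps$ on $[N]$ would give
\[
0=\sum_I\lambda_I\alpha_I(t)=\sum_I\abs{\lambda_I}\,\eps_I\alpha_I(t)>0.
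\]
So $\eps$ is not consistent at $D_{[N]}$, which has codimension $p+1$.
Steps 2 and 3 prove the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:exist}}
It suffices to construct configurations of types $(3,2)$ and $(2,p)$ for $p\ge3$, and to pass from $(k,p)$ to $(k+1,p)$.
In the first two constructions we describe points of real projective $k$-space and take their homogeneous coordinates as the vectors $v_i$.

\smallskip
\noindent\textbf{The prism: type $(3,2)$.}
Take the six vertices of a triangular prism.
Four vertices that include a whole triangular base are not coplanar.
Any other four consist of one edge from each base, and they are coplanar exactly when these edges are parallel.
So $\Cc$ consists of the three quadrilateral faces.
Each vertex lies on exactly two of them, and any two of them share exactly two vertices.
This gives (C1) and (C2).

\smallskip
\noindent\textbf{The staircase: type $(2,p)$ with $p\ge3$.}
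Choose real numbers $x_1,x_2,\dots,y_0,y_1,\dots$ that are algebraically independent over $\Qb$, and put
\[
P_j=\bigl(x_{\lceil j/2\rceil},\,y_{\lfloor j/2\rfloor}\bigr)\qquad(1\le j\le p).
\]
The segments $P_jP_{j+1}$ are alternately vertical and horizontal; see Figure~\ref{fig:stair}.
If $j\ge i+2$, then $P_iP_j$ has the finite non-zero slope
\[
\frac{y_{\lfloor j/2\rfloor}-y_{\lfloor i/2\rfloor}}{x_{\lceil j/2\rceil}-x_{\lceil i/2\rceil}}.
\]
By algebraic independence, this slope determines the four subscripts, and hence $i$ and $j$.
So such a segment is parallel to no other segment joining two of the points.
In particular, no three of the $P_j$ are collinear.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1]
\coordinate (A) at (0,0);
\coordinate (B) at (0,0.9);
\coordinate (C) at (2.3,0.9);
\coordinate (D) at (2.3,2.3);
\coordinate (F) at (3.7,2.3);
\draw (A)--(B)--(C)--(D)--(F)--cycle;
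\foreach \q in {A,B,C,D,F} \fill (\q) circle (1.6pt);
\node[left] at (A) {$P_1$};
\node[left] at (B) {$P_2$};
\node[below right] at (C) {$P_3$};
\node[above left] at (D) {$P_4$};
\node[right] at (F) {$P_5$};
\draw[->] (5.5,0.6)--(5.5,1.7) node[above] {$Q_1$};
\draw[->] (5.5,0.6)--(6.7,0.6) node[right] {$Q_2$};
\draw[->] (5.5,0.6)--(6.61,1.29) node[right] {$Q_3$};
\end{tikzpicture}
\caption{The staircase for $p=5$, with the directions of its three points at infinity.}
\label{fig:stair}
\end{figure}

Add the points at infinity $Q_1$, $Q_2$ and $Q_3$ in the vertical direction, the horizontal direction and the direction of $P_1P_p$.
They are distinct because $p\ge3$.
Among the resulting $p+3$ points, the collinear triples are therefore exactly
\begin{itemize}
\item the $p$ sides of the polygon $P_1\cdots P_p$, each with its point at infinity;
\item the triple $\{Q_1,Q_2,Q_3\}$.
\end{itemize}
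These $p+1$ triples cover all the points and lie on distinct lines, which gives (C1).
Each of $P_1,\dots,P_p,Q_3$ lies in exactly two triples.
So consecutive sides are linked through their common vertex, and the side $P_1P_p$ is linked to $\{Q_1,Q_2,Q_3\}$ through $Q_3$.
This gives (C2).

\smallskip
\noindent\textbf{The cone: from $(k,p)$ to $(k+1,p)$.}
Given a $(k,p)$-configuration $v_1,\dots,v_N$ and $z\in\Rb^N$, define vectors in $\Rb^{k+2}$ by
\[
w_i=(v_i,z_i)\quad(i\in[N]),\qquad w_{N+1}=(0,\dots,0,1).
\]
For $I\in\binom{[N]}{k+1}$, the vectors indexed by $I\cup\{N+1\}$ are dependent exactly when $I\in\Cc$.
For $S\in\binom{[N]}{k+2}$, the determinant of $(w_i)_{i\in S}$ is a linear form in $z$, and it is non-zero because $(v_i)_{i\in S}$ spans $\Rb^{k+1}$ by \eqref{eq:paving}.
Choose $z$ at which none of these finitely many forms vanishes.
The dependent $(k+2)$-subsets are then exactly the sets $I\cup\{N+1\}$ with $I\in\Cc$, and this collection inherits (C1) and (C2) from $\Cc$.\qed

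\begin{rem}
A $(2,2)$-configuration would require three triples in a five-element set that pairwise share at most one index.
The impossibility of this is the fact that produced the index $e$ in Section~\ref{sec:clean}.
Thus the same combinatorial fact accounts for the exception in Lemma~\ref{lem:exist} and for the equality in Theorem~\ref{thm:main}(i).
\end{rem}

\end{document}
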